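\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\RR{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\fs{{\mathfrak s}}
\def\fe{{\mathfrak e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Solvability of Calibrated Reconstruction\\ from Any Number of Views}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The patterns of pairwise point matches that determine a generic scene, either uniquely or up to finitely many choices, are classified for any number of calibrated cameras. This identifies all minimal problems built from such matches. For points seen in arbitrarily many images, we prove that $36$-connectivity of the visibility graph guarantees a unique reconstruction. The proofs use matroids, generic fibers and a random ordering.
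\end{abstract}

{\renewcommand\thefootnote{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} 68T45, 14Q15, 52C25, 05B35.}
\footnotetext{\textit{Key words and phrases.} Calibrated cameras, minimal problems, partial visibility, rigidity.}}

\section{Introduction}\label{sec:intro}

The {\it visibility graph} $\Gamma$ of a set of photographs is the bipartite graph recording which cameras see which world points. Throughout, there are $n\ge2$ cameras, and each point is seen at least twice. A {\it scene} gives each camera $i$ a rotation $R_i\in\mathrm{SO}(3)$ and a center $c_i$, and each point $p$ a position $X_p$. The centers must differ from each other and from the $X_p$. For an edge $ip$ of $\Gamma$, camera $i$ records the image point $[R_i(X_p-c_i)]\in\PP^2$.

A {\it reconstruction} of a real scene is a complex scene $(R_i',c_i',X_p')$ with the same images:
\begin{equation}\label{eq:rec}
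R_i'(X_p'-c_i')=\lambda_{ip}\,R_i(X_p-c_i),\qquad \lambda_{ip}\ne0,\qquad\text{for every edge $ip$.}
\end{equation}
It is {\it positive} if it is real and all $\lambda_{ip}>0$, so that no point has moved behind a camera. Reconstructions are counted up to similarities of space. We call $\Gamma$ {\it finitely solvable} if generic real scenes have finitely many reconstructions, and {\it uniquely solvable} if every generic real scene is its own only positive reconstruction. We call $\Gamma$ {\it minimal} if it is finitely solvable and generic image points come from some complex scene.

Our aim is to read these properties off the graph. For two cameras the answers are classical: five points give a minimal problem, and six give uniqueness \cite{FM,HZ}. Fl{\o}ystad, Kileel and Ottaviani \cite{FKO} found the equation that six image pairs must satisfy. Their motivation was reconstruction from large photo collections, in which most cameras miss most points.

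A point seen by exactly two cameras is a {\it match}. If all points are matches, we regard them as the edges of a multigraph $G$ on the cameras, the {\it match graph}. A multigraph is {\it sparse} if any $k\ge2$ vertices span at most $3k-4$ edges. Finally, an arbitrary visibility graph is {\it $k$-connected} if, after deleting any set of fewer than $k$ vertices (cameras or points), the remaining cameras lie in one component. This allows points to have degree two.

\begin{theorem}\label{mainThm}
Let $G$ be a match graph and $\Gamma$ any visibility graph, each with $n\ge 2$ cameras.
\begin{enumerate}
\item[(i)] $G$ is finitely solvable if and only if it contains three spanning trees and a sparse subgraph with $3n-4$ edges, all four edge-disjoint. It is minimal if and only if, in addition, these four subgraphs use every edge.
\item[(ii)] $G$ is uniquely solvable if and only if the edges $e$ for which $G-e$ is finitely solvable connect all the cameras.
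\item[(iii)] If $\Gamma$ is $35$-connected, it is finitely solvable. If it is $36$-connected, it is uniquely solvable.
\end{enumerate}
The conditions in \textup{(i)} and \textup{(ii)} can be tested in deterministic polynomial time.
\end{theorem}

\noindent For instance, uniqueness needs at least $6n-6$ matches. For $n\ge4$ this number is attained by a pattern in which no two images share more than three points (Example \ref{ex:wheel}). When points are seen more than twice we obtain sufficient conditions only. We do not claim that the constants in (iii) are optimal; Example \ref{ex:thirteen} shows that they cannot be lowered to $13$.

Calibrated minimal problems have been classified by Kileel \cite{Kil} for linear constraints on the trifocal tensor, and by Duff, Kohn, Leykin and Pajdla for complete visibility \cite{PLMP} and for partial visibility in three views \cite{PL1P}. These works also treat lines, and the problems they find have at most six cameras. In \cite{PL1P} it is asked whether the classification extends to partial visibility in general, where the number of cameras is unbounded. Part (i) answers this for matches. For unbounded $n$, the closest earlier criterion is parallel rigidity; see \"Ozye\c{s}il and Singer \cite{OS}. It assumes that the entire relative pose is known along each edge. Likewise, the uncalibrated theory of viewing graphs \cite{TOP} starts from entire fundamental matrices.

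Several of our tools come from rigidity theory. Part (i) is an analogue of Tay's theorem on bodies and bars \cite{Tay}, and rests on Whiteley's theorem on parallel drawings \cite{Whi}. The link between redundancy and uniqueness goes back to Hendrickson \cite{Hen}; see also \cite{CJW,Tan}. Unlike in that theory, not every match has to be redundant here. Part (iii) is an analogue of the theorems of Lov\'asz and Yemini \cite{LY} and of Vill\'anyi \cite{Vil}, which have bipartite versions for matrix completion \cite{GJJV}. We borrow Vill\'anyi's idea of a random vertex order, and adapt the order to cope with points of small degree.

In \S\ref{sec:matroid} we linearize (\ref{eq:rec}) and find its rank for every match graph. In \S\ref{sec:unique} we show that redundant points fix relative rotations, and we construct a second scene when there are too few of them. In \S\ref{sec:conn} we treat arbitrary visibility, finish the proof of Theorem \ref{mainThm}, and give examples.

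\section{Matches form a union of four matroids}\label{sec:matroid}

\subsection{Infinitesimal description}

The complex scenes form a smooth irreducible variety $\cS$ over $\Q$, and taking images is a morphism $\Phi$ from $\cS$ to a product of projective planes. A similarity $x\mapsto\sigma Ax+t$, with $\sigma\neq 0$ and $A\in \mathrm{SO}(3,\C)$, moves centers and points and replaces $R_i$ by $R_iA^T$. This $7$-dimensional group acts freely on each fiber of $\Phi$.

Fix a real scene $s$ that is {\it generic}, meaning that it lies on no proper subvariety of $\cS$ defined over $\Q$. Write $z_v$ for the position of a vertex $v$, so $z_i=c_i$ and $z_p=X_p$. We use the following standard properties of generic points.

\begin{fact}\label{fact:generic}
\textup{(a)} The fiber of $\Phi$ through $s$ has pure dimension $\dim\ker d\Phi_s$. Each of its components meets every nonempty Zariski open subset of $\cS$ defined over $\Q$. Near $s$, its real points form an analytic manifold with tangent space $\ker d\Phi_s$.

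\textup{(b)} A polynomial that vanishes at $z_v$, and whose coefficients are algebraic over the field generated by the other coordinates of $s$, is identically zero.
\end{fact}

Let $\fs$ be the $7$-dimensional space of vector fields $\eta(x)=\omega\times x+\sigma x+t$ on $\RR^3$, and let $\fe$ be the subspace where $\sigma=0$. A tangent vector at $s$ consists of fields $\xi_i(x)=\omega_i\times x+t_i$ in $\fe$, which move the cameras, and velocities $u_p\in\RR^3$ of the points. It lies in $\cM:=\ker d\Phi_s$ exactly when
\begin{equation}\label{eq:motion}
u_p-\xi_i(X_p)\in\RR\,(X_p-c_i)\qquad\text{for every edge $ip$.}
\end{equation}
Elements of $\cM$ are {\it motions}. Since each point is seen twice, a motion is determined by the $\xi_i$.

Put $u_i=\xi_i(c_i)$ for a camera $i$. A field $\eta\in\fs$ {\it fits} a tangent vector at a vertex $v$ if $\eta(z_v)=u_v$ and, when $v$ is a camera, also $\omega=\omega_v$. So the fields that fit at a camera $i$ are the $\xi_i+\sigma(x-c_i)$. A motion is {\it trivial} if one field fits it everywhere. The trivial motions form a $7$-dimensional space. By Fact \ref{fact:generic}(a), $\Gamma$ is finitely solvable if and only if all motions are trivial.

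\subsection{The linear forms of a match}

For a match at $X$ between cameras $i$ and $j$, equation (\ref{eq:motion}) can be solved for its velocity if and only if the following linear form on $\fe^n$ vanishes:
$$\varphi_{ij}(X)=\det\big(X-c_i,\;X-c_j,\;(\xi_i-\xi_j)(X)\big).$$
Let $L_{ij}$ be the span of these forms over all $X\in\RR^3$. For an edge $e=ij$ of a match graph, write $\varphi_e=\varphi_{ij}(X_e)$ and $L_e=L_{ij}$. Then $\cM$ is the common kernel of the $\varphi_e$.

\begin{lemma}\label{lem:span}
The space $L_{ij}$ has dimension $5$. It is spanned by the three coordinates of $\omega_i-\omega_j$ and the forms $\nu\cdot(t_i-t_j)$ with $\nu\perp c_i-c_j$.
\end{lemma}

\begin{proof}
The listed forms all vanish exactly when $\xi_i-\xi_j$ is a constant field parallel to $c_i-c_j$. We check that $L_{ij}$ has the same kernel. Choose coordinates with $c_i=0$ and $c_j=(0,0,1)$, and write $\xi_i-\xi_j=\omega\times x+t$. At $X=(x_1,x_2,x_3)$ the form $\varphi_{ij}(X)$ takes the value
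$$\omega_3(x_1^2+x_2^2)-x_3(\omega_1x_1+\omega_2x_2)+t_2x_1-t_1x_2,$$
where subscripts denote coordinates. This is identically zero exactly when $\omega=0$ and $t_1=t_2=0$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $F$ be a set of matches, and $\Lambda$ a list of linear forms with rational coefficients. If $\Lambda$ together with some forms $\ell_e\in L_e$, $e\in F$, is independent, then so is $\Lambda$ together with the $\varphi_e$, $e\in F$.
\end{lemma}

\begin{proof}
The wedge product of the forms is linear in each $\ell_e$. It therefore stays nonzero when each $\ell_e$ is replaced by $\varphi_{ij}(X)$ for a suitable $X$ depending on $e=ij$. Now apply Fact \ref{fact:generic}(b).
\end{proof}

\subsection{Combinatorial description}

The next lemma is a form of Whiteley's theorem \cite{Whi}. We include the short proof.

\begin{lemma}\label{lem:parallel}
A multigraph $D$ on the cameras is sparse if and only if there are vectors $\nu_e\perp c_i-c_j$, one for each edge $e=ij$, such that the forms $\nu_e\cdot(t_i-t_j)$ are independent.
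\end{lemma}

\begin{proof}
On any $k\ge2$ cameras such forms kill the $4$-dimensional space $\{t_i=\sigma c_i+t\}$. So independence implies sparsity.

Conversely, let $D$ be sparse, and duplicate any one of its edges. Now any $k$ vertices span at most $3k-3$ edges, so by Nash-Williams' theorem \cite{NW} the result is a union of three forests. Assigning the three coordinate vectors to the three forests gives independent forms. Hence, for general unconstrained $\nu_e\in\RR^3$, the forms of $D$ are independent, and their kernel is not contained in $\{t_i=t_j\}$ for any edge $ij$. So this kernel contains a configuration $c^*$ with $c_i^*\ne c_j^*$ on every edge.

The pairs $(c,\nu)$ with $c_i\ne c_j$ and $\nu_e\perp c_i-c_j$ on every edge form a vector bundle over an irreducible base. Independence is an open condition over $\Q$, and it holds at a point over $c^*$. It therefore holds at a point over our generic centers.
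\end{proof}

\begin{prop}\label{prop:rank}
The forms $\varphi_e$, $e\in F$, are independent if and only if $F$ can be partitioned into three forests and a sparse graph.
\end{prop}

\begin{proof}
Given a partition, attach to an edge $ij$ of the $k$th forest the $k$th coordinate of $\omega_i-\omega_j$. To the other edges attach the forms from Lemma \ref{lem:parallel}. The four groups are each independent and involve disjoint sets of variables. Lemmas \ref{lem:span} and \ref{lem:exchange} show that the $\varphi_e$ are independent.

Conversely, by Lemma \ref{lem:span} each $\varphi_e$ is a sum of four forms, one of each type. Expand the nonzero product $\bigwedge_{e\in F}\varphi_e$. A nonzero term partitions $F$ into four groups with independent forms. The first three groups are forests, and the fourth is sparse by Lemma \ref{lem:parallel}.
\end{proof}

Let $E$ be the edge set of $G$, and let $\rho(G)$ be the largest size of a set $F\subseteq E$ as in Proposition \ref{prop:rank}. Since $\dim\cS=6n+3|E|$, we obtain
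\begin{equation}\label{eq:dims}
\dim\cM=6n-\rho(G),\qquad \operatorname{codim}\big(\overline{\Phi(\cS)}\subseteq(\PP^2)^{2|E|}\big)=|E|-\rho(G).
\end{equation}

\begin{remark}
Thus consistent images form a hypersurface exactly when $|E|=\rho(G)+1$. The smallest case is six matches between two cameras, the problem solved in \cite{FKO}.
\end{remark}

\section{Unique reconstruction and redundant points}\label{sec:unique}

\subsection{Redundant points determine relative rotations}

In this subsection $\Gamma$ is arbitrary. A point $p$ is {\it redundant} if deleting it does not change $\dim\cM$. Write $[b]_\times$ for the matrix of $x\mapsto b\times x$. For a $3\times3$ matrix $M$ we have:
\begin{equation}\label{eq:kernel}
(X-c_j)^TM(X-c_i)=0\ \text{ for all $X$}\quad\Longleftrightarrow\quad M\text{ is a multiple of }[c_j-c_i]_\times.
\end{equation}
Indeed, the quadratic terms force $M=[b]_\times$ for some $b$, and then the left side is $\pm\det(b,c_j-c_i,X-c_i)$. For a reconstruction of $s$, put $A_i=R_i^TR_i'$. Equation (\ref{eq:rec}) then reads
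\begin{equation}\label{eq:rays}
X_p'-c_i'=\lambda_{ip}A_i^T(X_p-c_i).
\end{equation}

\begin{lemma}\label{lem:rot}
If cameras $i$ and $j$ see a redundant point $p$, then $A_i=A_j$ in every positive reconstruction $s'$ of $s$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of the fiber containing $s'$. By Fact \ref{fact:generic}(a), on a dense open subset of $Z$ the point $X_p'$ is off the line $c_i'c_j'$, and so is determined by the cameras. Forgetting $p$ is thus generically injective on $Z$. As $p$ is redundant, the image of $Z$ is dense in a component $Z_0$ of the fiber for $\Gamma-p$. This component is defined over the algebraic closure $K$ of the field generated by the coordinates of $s$ other than $X_p$.

Put $b=c_j-c_i$, $b'=c_j'-c_i'$ and $M=A_j[b']_\times A_i^T$. By (\ref{eq:rays}), the equation $(X_p-c_j)^TM(X_p-c_i)=0$ holds on $Z$, hence on $Z_0$. At each $K$-point of $Z_0$, Fact \ref{fact:generic}(b) and (\ref{eq:kernel}) show that $M$ is a multiple of $[b]_\times$. These points are dense, so the same holds at $s'$.

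At $s'$ the matrix $M=A_jA_i^T[A_ib']_\times$ is nonzero. Comparing kernels gives $A_ib'\in\RR b$. So the rotation $A_jA_i^T$ acts on $b^\perp$ as a scalar $\varepsilon=\pm1$. From (\ref{eq:rays}),
$$A_ib'=\lambda_{ip}(X_p-c_i)-\lambda_{jp}A_iA_j^T(X_p-c_j).$$
The vectors $X_p-c_i$ and $X_p-c_j$ have the same nonzero projection to $b^\perp$. Projecting gives $\lambda_{ip}=\varepsilon\lambda_{jp}$. Positivity forces $\varepsilon=1$, so $A_i=A_j$.
\end{proof}

\begin{prop}\label{prop:suff}
Suppose $\Gamma$ is finitely solvable, and the subgraph on the cameras and the redundant points is connected. Then $\Gamma$ is uniquely solvable.
\end{prop}

\begin{proof}
In a positive reconstruction all $A_i$ are equal, by Lemma \ref{lem:rot}. After a rotation they are the identity. Now (\ref{eq:rays}) says that the constant fields $\xi_i=c_i'$ and the velocities $u_p=X_p'$ satisfy (\ref{eq:motion}). This motion is trivial, so $c_i'=\sigma c_i+t$ and $X_p'=\sigma X_p+t$ for all $i$ and $p$.
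\end{proof}

\subsection{Construction of a second scene}

For matches, the converse of Proposition \ref{prop:suff} holds.

\begin{prop}\label{prop:nec}
Let $G$ be a finitely solvable match graph whose redundant edges do not connect all the cameras. Then some generic real scene has a second positive reconstruction.
\end{prop}

\begin{proof}
We remove one match, move the remaining scene, and put the match back at a position consistent with both the old and the new cameras.

\smallskip
{\it Step 1: choosing the match.} By (\ref{eq:dims}) there is a set $F$ of $6n-7$ edges as in Proposition \ref{prop:rank}. Its three forests must be spanning trees. The first contains an edge $e=ij$ that is not redundant. The motions of $G-e$ are spanned by the trivial ones and one further motion $\mu$. By Lemma \ref{lem:exchange} and the proof of Proposition \ref{prop:rank}, the first coordinate of $\omega_i-\omega_j$ and the $\varphi_f$, $f\in F-e$, are independent. These $6n-7$ forms cut out the trivial motions. Hence $\omega_i\ne\omega_j$ in $\mu$.

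Let $K$ be the field of real numbers algebraic over the coordinates of the centers. We claim that {\it no nonzero form $\ell\in L_{ij}$ defined over $K$ kills $\mu$.} Suppose one does. Then $\ell$ lies in the span $H$ of the $\varphi_f$, $f\ne e$. Let $E_0$ be the set of edges $f\neq e$ with $L_f\subseteq H$, and put $H_0=\sum_{f\in E_0}L_f$. Choose a minimal $D\subseteq E-e$ with $\ell\in H_0+\langle\varphi_f:f\in D\rangle$. If $f\in D$, then minimality gives
$$\varphi_f\in H_0+\RR\ell+\langle\varphi_g:g\in D-f\rangle\subseteq H.$$
The middle space is defined without using $X_f$, so it contains $L_f$ by Fact \ref{fact:generic}(b). Then $f\in E_0$, contrary to minimality. So $D$ is empty and $\ell\in H_0$.

Since $\mu$ is killed by $H_0$, its vectors $\omega_k$ are constant on each component of $E_0$. Thus $i$ and $j$ lie in different components. Give all cameras in the component of $i$ the same arbitrary field, and all others the zero field. This is killed by $H_0$, hence by $\ell$. As $\ell$ depends only on $\xi_i-\xi_j$, we get $\ell=0$, proving the claim.

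\smallskip
{\it Step 2: a moving quadric.} Choose coordinates over $K$ with $c_i=0$ and $c_j=b=(0,0,1)$. By Fact \ref{fact:generic}(a) there is an analytic curve $s(\tau)$ of positive reconstructions for $G-e$, with tangent $\mu$ at $\tau=0$. Compose it with Euclidean motions so that camera $i$ stays fixed. Camera $j$ is then moved by $x\mapsto A_\tau(x-b)+b_\tau$. Write $\dot A_0=[w]_\times$ and $\dot b_0=a$. The numbers $w_1,w_2,w_3,a_1,a_2$ are the values at $\mu$ of a basis of $L_{ij}$ defined over $K$. By the claim they are linearly independent over $K$.

Put $M_\tau=[b_\tau]_\times A_\tau$. The two viewing rays of a point $X$ remain coplanar at time $\tau$ exactly when $X^TM_\tau(X-b)=0$. This expression is identically zero at $\tau=0$, so it equals $\tau Q(\tau,X)$ with $Q$ analytic. The matrices in $\dot M_0+\RR M_0$ are
$$N(\alpha)=\begin{pmatrix}-w_3&-\alpha&w_1+a_2\\ \alpha&-w_3&w_2-a_1\\-a_2&a_1&0\end{pmatrix},\qquad\alpha\in\RR.$$
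With $r=(-a_2,a_1)$ and $k=(w_1+a_2,w_2-a_1)$ we find
$$\det N(\alpha)=w_3\,(r\cdot k)-\alpha\,(r_1k_2-r_2k_1).$$
Since $w_3$, $r$ and $k$ are real and nonzero, this is not the zero polynomial in $\alpha$.

The quadratic part of $Q(0,X)$ is $-w_3(x_1^2+x_2^2)+x_3(w_1x_1+w_2x_2)$. It is nondegenerate, so the quadric $Q(0,X)=0$ is irreducible. The quadric contains the line $c_ic_j$ and has at most one singular point. Hence it has a smooth real point $X_*$ off that line. Near $(0,X_*)$ the zeros of $Q$ form a $3$-dimensional manifold $\Sigma$.

Suppose $\partial Q/\partial\tau$ vanishes on $\Sigma$ near $(0,X_*)$. Then the surfaces $Q(\tau,X)=0$ coincide near $X_*$, and by irreducibility $Q(\tau,\cdot)$ is a nonzero multiple of $Q(0,\cdot)$ for small $\tau$. By (\ref{eq:kernel}),
$$M_\tau=\beta(\tau)M_0+\kappa(\tau)\dot M_0,$$
where $\beta\to1$ and $\kappa\to0$ as $\tau\to0$, and $\kappa\ne0$ for $\tau\ne0$. As $\det M_\tau=0$, we get $\det N(\alpha)=0$ for infinitely many $\alpha$, a contradiction.

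\smallskip
{\it Step 3: placing the match.} Consequently the projection $\Sigma\to\RR^3$, $(\tau,X)\mapsto X$, is a local diffeomorphism at points arbitrarily close to $(0,X_*)$. We may thus choose $(\tau,X)\in\Sigma$ arbitrarily close to $(0,X_*)$, with $\tau\ne0$ and $X$ generic over the coordinates of $s$. Replacing $X_e$ by $X$ gives a generic scene for $G$. In $s(\tau)$ the two rays of $X$ are coplanar. By continuity they meet near $X_*$, with both factors $\lambda$ close to $1$. This gives a positive reconstruction for $G$. It is not similar to the original, because $A_\tau$ is not the identity.
\end{proof}

\section{Highly connected visibility graphs}\label{sec:conn}

We now prove the following for arbitrary visibility.

\begin{prop}\label{prop:conn}
Every $35$-connected visibility graph is finitely solvable.
\end{prop}

\noindent Until the proof is complete, assume that $\Gamma$ is $35$-connected and has a nontrivial motion.

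\subsection{Bodies and joints}

A set of vertices is {\it rigid} if each motion is fitted on that set by a single field. By (\ref{eq:motion}), every edge of $\Gamma$ is rigid. By Lemma \ref{lem:span}, a pair of cameras $\{i,j\}$ is rigid if $L_{ij}$ kills $\cM$.

Call a set an {\it anchor} if it contains three points, or a camera and another vertex. A field is determined by fitting on an anchor. Hence:
\begin{equation}\label{eq:glue}
\text{two rigid sets that share an anchor have a rigid union.}
\end{equation}
Moreover, for distinct cameras $i,j$ and a third vertex $v$:
\begin{equation}\label{eq:triangle}
\text{if $\{i,j\}$, $\{i,v\}$ and $\{j,v\}$ are rigid, then so is $\{i,j,v\}$.}
\end{equation}
To see this, subtract a trivial motion so that $\xi_i=\xi_j=0$. Then $u_v$ is parallel to both $z_v-c_i$ and $z_v-c_j$, so it is zero. If $v$ is a camera, also $\omega_v=\omega_i=0$.

A {\it body} is a maximal rigid set containing a camera. Every edge lies in a body, and distinct bodies share no anchor. A {\it joint} is a vertex lying in at least two bodies. Any other vertex lies in a single body, which contains all its neighbors. Let $J$ be the set of joints. For a camera $i\in J$, let $N(i)$ be the set of other joints that share a body with $i$.

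We will use that the six equations
\begin{equation}\label{eq:resect}
\xi(z_v)\in\RR\,(z_v-c_i)\qquad\text{for three vertices $v\ne i$}
\end{equation}
on $\xi\in\fe$ are independent. It suffices to check one configuration. Take $c_i=0$ and the three unit vectors. The equations become $t_1=\omega_3=-\omega_2$, $t_2=\omega_1=-\omega_3$ and $t_3=\omega_2=-\omega_1$, which force $\xi=0$.

\begin{lemma}\label{lem:joints}
\textup{(a)} A body containing a camera that is not a joint has at least $35$ joints.

\textup{(b)} For all cameras $i\in J$ but at most one, $N(i)$ has at least $35$ elements and is not rigid.
\end{lemma}

\begin{proof}
No body contains all the cameras. Otherwise it would contain all the points, by (\ref{eq:triangle}) and (\ref{eq:glue}), and every motion would be trivial. In (a), the joints of the body separate the given camera from a camera outside the body, so there are at least $35$ of them.

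At most one camera shares a body with every other camera. If two did, (\ref{eq:triangle}) and (\ref{eq:glue}) would put all cameras in one body. Let $i\in J$ be any other camera, and let $j$ be a camera sharing no body with $i$. A path from $i$ can leave the union of the bodies containing $i$ only at an element of $N(i)$. So $N(i)$ separates $i$ from $j$, and $|N(i)|\ge35$.

Suppose $N(i)$ is rigid. By (\ref{eq:resect}), so is $N(i)\cup\{i\}$, which then lies in a body $B$. A second body $B'$ containing $i$ meets $B$ only in $i$, so $i$ is its only joint. By (a), $B'$ contains no other camera. It therefore contains a point that is not a joint. But that point is seen by two cameras, and both lie in $B'$, a contradiction.
\end{proof}

\subsection{Inserting one joint}

For $S\subseteq J$, consider assignments of a field in $\fe$ to each camera of $S$ and a velocity to each point of $S$. Let $\cM_S$ be the space of those that are fitted on $B\cap S$ by a single field, for each body $B$. It contains the restriction of $\cM$. It is defined over the field generated by the positions of $S$, so Fact \ref{fact:generic}(b) applies to the position of any vertex outside $S$. For $v\in J\setminus S$ put
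$$\Delta(v,S)=\dim\cM_{S\cup\{v\}}-\dim\cM_S.$$
This is the dimension of the kernel, minus that of the cokernel, of the restriction $\cM_{S\cup\{v\}}\to\cM_S$. Call a body $B$ {\it ready} if $B\cap S$ contains a camera or three points.

\begin{lemma}\label{lem:point}
Let $p\notin S$ be a point in two distinct bodies $B,B'$, of which $k\in\{0,1,2\}$ are ready. Then $\Delta(p,S)\le3-2k$.
\end{lemma}

\begin{proof}
Consider an element of the kernel. A camera $i\in B\cap S$ forces $u_p\in\RR(X_p-c_i)$, and three points in $B\cap S$ force $u_p=0$. This settles $k\le1$. For $k=2$ the kernel is zero, since $B$ and $B'$ share $p$ and hence share no camera. Suppose the restriction is surjective. There are three cases, and in each we apply Fact \ref{fact:generic}(b) to $X_p$.

If $S$ contains cameras $i\in B$ and $j\in B'$, then $\varphi_{ij}(X_p)$ kills $\cM_S$. So $L_{ij}$ kills $\cM_S$, and $\{i,j\}$ is rigid. Now (\ref{eq:triangle}) and (\ref{eq:glue}) give $B=B'$.

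If $S$ contains a camera $i\in B$ and three points of $B'$, let $\eta'$ be the field fitting an element of $\cM_S$ at those points. Then $(\eta'-\xi_i)(x)$ is parallel to $x-c_i$ at $x=X_p$, hence everywhere. So $\eta'-\xi_i$ is a multiple of $x-c_i$, and $\eta'$ fits at $i$. Thus $i\in B'$, and $B=B'$.

If $S$ contains three points of each body, the two fitting fields agree at $X_p$, hence everywhere. Again $B=B'$. Each case is a contradiction, so $\Delta(p,S)\le-1$.
\end{proof}

\begin{lemma}\label{lem:camera}
Let $i\in J\setminus S$ be a camera and $Y=N(i)\cap S$. Then $\Delta(i,S)\le6-2\min(|Y|,3)$. If $|Y|\ge4$ and $Y$ is not rigid, then $\Delta(i,S)\le-1$.
\end{lemma}

\begin{proof}
An element of $\cM_{S\cup\{i\}}$ satisfies
\begin{equation}\label{eq:sigma}
u_v=\xi_i(z_v)+\sigma_v(z_v-c_i)\qquad(v\in Y)
\end{equation}
for some scalars $\sigma_v$, and $\omega_v=\omega_i$ for cameras $v\in Y$. So (\ref{eq:resect}) gives the first bound. For the second, suppose $|Y|\ge4$ and the restriction is surjective. We show that $Y$ is rigid.

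Take four vertices of $Y$, labeled $1,\dots,4$, and an element of $\cM_S$. Put $\delta_{kl}=(z_k-z_l)\cdot(u_k-u_l)$. With $c=c_i$, equation (\ref{eq:sigma}) gives
$$\delta_{kl}=\sigma_k\,(z_k-z_l)\cdot(z_k-c)+\sigma_l\,(z_l-z_k)\cdot(z_l-c).$$
Write this as $\delta=P(c)\sigma$, with $P(c)$ a $6\times4$ matrix. The $5\times5$ minors of $[\,P(c)\,|\,\delta\,]$ vanish at $c=c_i$, and they are linear in the element of $\cM_S$. By Fact \ref{fact:generic}(b) they vanish for every $c$.

Let $c$ be the point opposite $z_1$ on the sphere through $z_1,\dots,z_4$. Then $(z_l-z_1)\cdot(z_l-c)=0$, so the row of $P(c)$ indexed by $1l$ is $(|z_1-z_l|^2,0,0,0)$. For a regular tetrahedron, the remaining $3\times3$ block is a positive multiple of the unsigned incidence matrix of a triangle, which is invertible. So $P(c)$ has rank $4$ for our generic tetrahedron, and $\delta$ lies in its column space. Hence $\delta_{kl}/|z_k-z_l|^2$ is the same on the three edges at $z_1$. By symmetry it has one value $\sigma$ on all six edges. The affine field taking each $z_k$ to $u_k$ then has symmetric part $\sigma I$, so it lies in $\fs$.

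A field in $\fs$ is determined by its values at three of the positions. So one $\eta\in\fs$ satisfies $\eta(z_v)=u_v$ for all $v\in Y$. By (\ref{eq:sigma}) and (\ref{eq:resect}) it fits the extension at $i$. Since $\omega_v=\omega_i$ for cameras $v\in Y$, it fits on all of $Y$. Thus $Y$ is rigid.
\end{proof}

\subsection{Inserting all joints in random order}

\begin{proof}[Proof of Proposition \textup{\ref{prop:conn}}]
Either all cameras are joints or, by Lemma \ref{lem:joints}(a), there are at least $35$ joints. So $J$ is an anchor, and the trivial motions give $\dim\cM_J\ge7$. We will show $\dim\cM_J\le6$.

For each point $p\in J$ select two bodies containing it. In each selected body that has a joint camera, select one such camera and call it {\it attached} to $p$. Start with $S$ empty. If there is an exceptional camera in Lemma \ref{lem:joints}(b), insert it at once; this contributes $\Delta=6$. Then give the elements of $J$ their turns in uniformly random order:
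\begin{itemize}
\item At the turn of a camera, insert it unless it is already present.
\item At the turn of a point $p$, first insert each absent camera $i$ attached to $p$ for which at least three elements of $N(i)$ have had their turn. Then insert $p$.
\end{itemize}
The increments $\Delta$ always sum to $\dim\cM_J$. We bound their expectations, leaving the exceptional camera aside.

A camera $i$ inserted before its turn has $\Delta\le0$, by Lemma \ref{lem:camera}. Otherwise $\Delta$ is at most $6$, $4$ or $2$ if $i$ is first, second or third in $N(i)\cup\{i\}$, and at most $0$ if it comes later. This set has at least $36$ elements, so $\mathbb E\Delta\le12/36=1/3$.

A camera $i$ attached to no point does better. With probability at least $33/36$, the first three elements of $N(i)\cup\{i\}$ form a subset $Y_0$ of $N(i)$. Condition on $Y_0$. It is an anchor and $N(i)$ is not rigid, so by (\ref{eq:glue}) there is $v\in N(i)\setminus Y_0$ with $Y_0\cup\{v\}$ not rigid. With conditional probability $1/2$ the vertex $v$ precedes $i$, and then $\Delta\le-1$. Hence $\mathbb E\Delta\le1/3-33/72<0$.

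For a point $p$, Lemma \ref{lem:point} bounds $\Delta$ by a sum of two terms, one for each selected body $B$. The term is $-1/2$ if $B$ is ready when $p$ is inserted, and $3/2$ if not.
\begin{itemize}
\item If $B$ has no joint camera, it has at least $35$ joint points. It is ready unless $p$ is among the first three of them. The term has expectation at most $-1/2+2\cdot3/35<0$.
\item If $B$ has a selected camera $i$, it is ready unless $i$ is not exceptional and $p$ is among the first three elements of $N(i)\cup\{i\}$. The term has expectation at most $-1/2+2\cdot3/36=-1/3$.
\end{itemize}
Each attached camera has at least one term of the second kind to itself, and this cancels its expected increment of at most $1/3$. All remaining expectations are negative. Therefore $\dim\cM_J\le6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{mainThm}}]
(i) By (\ref{eq:dims}), $G$ is finitely solvable exactly when $\rho(G)=6n-7$, and minimal exactly when also $|E|=\rho(G)$. Three forests and a sparse graph have at most $3(n-1)+(3n-4)=6n-7$ edges, with equality precisely in the stated situation.

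(ii) If $G$ is not finitely solvable, then no $G-e$ is, and Fact \ref{fact:generic}(a) gives infinitely many positive reconstructions. If $G$ is finitely solvable, the edges in the statement are the redundant ones, and Propositions \ref{prop:suff} and \ref{prop:nec} apply.

(iii) The first claim is Proposition \ref{prop:conn}. If $\Gamma$ is $36$-connected, then $\Gamma-p$ is $35$-connected for every point $p$. So every point is redundant, and Proposition \ref{prop:suff} applies.

Finally, the sparse subgraphs of $G$ are the independent sets of a matroid, with a polynomial-time independence test \cite{LS}. Hence $\rho$ is the rank function of a union of four such matroids. Edmonds' matroid partition algorithm \cite{Edm} computes $\rho(G)$ and each $\rho(G-e)$ in polynomial time.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:wheel}
By Theorem \ref{mainThm}, a uniquely solvable match graph has at least $6n-6$ edges. For $n\ge4$, let $W$ be the wheel on $n$ vertices, and put three matches on each of its $2n-2$ edges. The wheel is the union of two disjoint spanning trees $T,T'$, and any $k$ vertices with $2\le k<n$ span at most $2k-3$ of its edges. After deleting any match $e$, the rest splits into the trees $T,T',T'$ and the sparse multigraph $(W-e)+T$. So these $6n-6$ matches determine a generic scene uniquely, although no pair of images has enough points to run the five-point algorithm.
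\end{example}

\begin{example}
Take three cameras. With $6$, $6$ and $1$ matches on the three pairs, the graph is uniquely solvable, yet the single match is not redundant. With $6$, $5$ and $1$ matches it is finitely solvable and overdetermined, but not uniquely solvable, since only the first pair carries redundant matches.
\end{example}

\begin{example}
Put $5,5,5,4,4$ matches on the sides of a pentagon. There are $23=6\cdot5-7$ matches, and any $k\ge2$ cameras share at most $6k-7$ of them. So every parameter count suggests a minimal problem. However, a sparse graph has at most two edges on each side. Thus $\rho\le12+10=22$, and the graph is not finitely solvable.
\end{example}

\begin{example}\label{ex:thirteen}
This follows a construction in \cite{LY}. Replace each vertex of $K_{13,13}$ by a group of $13$ cameras, any two of which share a match. Replace each edge by one match between the corresponding groups, using every camera once.

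The result is $13$-connected. Indeed, if twelve deletions disconnect a group internally, they all occur in that group, and its surviving cameras keep their outside matches. Otherwise each deletion destroys at most one edge of the $13$-edge-connected graph $K_{13,13}$.

Now let each group move by its own field in $\fs$. This gives $26\cdot7=182$ unknowns subject to $169$ equations. So $\dim\cM\ge13$, and the graph is not finitely solvable. We do not know whether $14$-connectivity always suffices.
\end{example}

\end{document}
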